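\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{Robust Cardinality Sketches from First Principles:\\
A Short Proof of the Per-Key Guarantee}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bottom-$k$ sketch estimates the size of a set from $k$ of its keys. Cohen, Singhal and Stemmer showed that, with a suitable estimator, it stays accurate under adaptive queries as long as no key enters more than about $k^2$ sketches. Their proof rests on two general results about differential privacy: the target-charging theorem and a high-probability generalization theorem.

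We give a short proof of their theorem, for the same estimator and the same sketch size, that invokes no outside result. Target charging is replaced by an inequality about a single coin toss. Generalization is obtained by computing one expectation against a capped exponential weight. The same argument covers the estimator with tracking.
\end{abstract}

\section{Introduction}

A cardinality sketch is a small summary of a set $V\subseteq[n]$ from which $|V|$ can be estimated \cite{FM85,Cohen97,BJKST02}. In the \emph{bottom-$k$ sketch}, every key receives a random priority, and a set is represented by its $k$ keys of lowest priority. The priorities are drawn once and shared by all sets, so that sketches can be merged. For sets that are fixed in advance, accuracy follows from a Chernoff bound.

\subsection{Adaptive queries}

An adversary who sees earlier estimates can choose sets that are correlated with the priorities, and the Chernoff bound no longer applies. The standard estimator then fails after $\tilde O(k)$ queries \cite{AC24}. The wrapper of Hassidim et al.\ \cite{HKMMS20} supports about $k^2$ adaptive queries with a sketch of size $k$. Cohen et al.\ \cite{CNSSS24} proved that this is essentially optimal for composable sketches.

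\subsection{The per-key guarantee}

Cohen, Singhal and Stemmer \cite{CSS25} showed that the quadratic limit need only be imposed on each key separately. If no key lies in more than $r$ of the query sketches, then size $k=O(\alpha^{-2}\sqrt r\log^{3/2}(n/\beta))$ gives relative error $\alpha$ on all queries, with probability $1-\beta$.

Their estimator is a loop of noisy threshold tests, and its analysis has three layers.
\begin{enumerate}
\item The tests are differentially private by the target-charging theorem \cite{CL23}. That theorem is proved by a simulation with mixtures, a tail bound on the number of data accesses, and advanced composition.
\item Privacy implies generalization. This is proved by running the interaction on many independent datasets, selecting one with the exponential mechanism, and applying an expectation bound of \cite{KSS22}.
\item Coupling arguments, one for each of their two estimators, transfer the result to sketches.
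\end{enumerate}
We know of no other proof of the theorem, which leads to the following question.

\begin{question}\label{q:main}
Is there a short proof of the per-key guarantee that does without the general theory of differential privacy?
\end{question}

\subsection{Results Overview}

We answer Question~\ref{q:main} with two lemmas and a loop invariant. The estimators are those of \cite{CSS25}. So is the plan of showing that no single priority has much influence on the answers. What changes is how each step is proved.

\medskip\noindent\textbf{Concentration by reweighting (Section~\ref{sec:ada}).}
We first bound the influence of one priority by a second-order expansion for one test. We then show that the number $H$ of queried keys with priority below $\tau$ is close to $\tau|V|$. To do so, we weight each execution by a factor that is $1$ when $H$ deviates a lot and exponentially small when it does not deviate. One priority has little effect on this weight, so the weighted means of $H$ and $\tau|V|$ nearly agree. Hence large deviations are rare. The argument uses one copy of the data and treats both tails together.

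\medskip\noindent\textbf{One invariant for both estimators (Sections~\ref{sec:bottomk} and~\ref{sec:tracking}).}
The rest of the proof is deterministic. It yields the main theorem of \cite{CSS25}, with the estimator unchanged and explicit constants (Theorem~\ref{thm:basic}). It also yields their guarantee for the tracking estimator (Theorem~\ref{thm:tracking}), after an adjustment of constants that we explain there.

\subsection{Additional Related Work}

\textbf{Privacy accounting.}
Charging individual keys for positive tests goes back to Kaplan, Mansour and Stemmer \cite{KMS21}. Up to constants, the statement of Lemma~\ref{lem:stable} is a case of the theorem of Cohen and Lyu \cite{CL23}. Our proof bounds a moment of the likelihood ratio, which is the method of R\'enyi privacy \cite{Abadi16,BS16,Mironov17}, and its last step is the usual conversion from those works. Feldman and Zrnic \cite{FZ21} use supermartingales of such moments for individual accounting. R\'enyi bounds for a different private testing procedure appear in \cite{CLNSS23}.

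\medskip\noindent\textbf{Generalization.}
The link between privacy and adaptive data analysis (ADA) is due to Dwork et al.\ \cite{DFHPRR15}. Exchanging one sample with a fresh copy is the standard way to prove it in expectation \cite{BNSSSU21}. Our weight takes over the role of the selection among many datasets in \cite{BNSSSU21,FS17}. Combining an exchange with an exponential weight is an idea from Stein's method for concentration \cite{Chatterjee07,GG11}. We cap the weight so that additive errors stay small. Jung et al.\ \cite{JLNRSS20} also avoid multiple datasets, by resampling from the posterior. Their theorem concerns the released answers, whereas we need to control a count that is never released. See \cite{WZ26} for a survey of robust sketching.

\section{Preliminaries}

\subsection{Parameters}

Logarithms are natural. Fix $a\in(0,1/2]$ and $\beta\in(0,1)$, let $L=\log(4n/\beta)$, and let $r\ge100L$ be an integer. Put
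\begin{equation}\label{eq:params}
\eps=\frac{a}{32\sqrt{rL}},\qquad \Delta=\frac{4L}{\eps},\qquad m=n^3 .
\end{equation}
The priorities $\rho=(\rho_1,\dots,\rho_n)$ are independent and uniform in $[0,1]$. A variable $Z\sim\Lap(1/\eps)$ has density $\frac\eps2e^{-\eps|x|}$. Thus $\Pr[|Z|>\Delta]=e^{-4L}$, and shifting $Z$ by $1$ changes the probability of any event by a factor of at most $e^{\eps}$.

\subsection{Threshold tests with per-key charging}\label{sec:tests}

Fix a threshold $T$. Each key has a counter, initially $0$. The key is \emph{active} while its counter is less than $r$, and \emph{deactivated} afterwards. The \emph{test process} has rounds $t=1,\dots,m$:
\begin{enumerate}
\item An analyst chooses $V_t\subseteq[n]$ and $\tau_t\in[0,1)$ as a deterministic function of the earlier outcomes $y_1,\dots,y_{t-1}$. Key $i$ is \emph{hit} if $i\in V_t$ and $\rho_i<\tau_t$.
\item The outcome is $y_t=\ind{N_t+Z_t\ge T}$, where $N_t$ is the number of active keys that are hit and $Z_t\sim\Lap(1/\eps)$ is fresh.
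\item If the test is \emph{positive}, meaning $y_t=1$, the counter of every key that is hit grows by one.
\end{enumerate}
Let $H_t$ be the number of keys that are hit, active or not, and let $\mu_t=\tau_t|V_t|$. We write $P_\rho$ for the law of $y=(y_1,\dots,y_m)$ given $\rho$. It gives positive probability to every string in $\{0,1\}^m$.

\section{Fine-grained ADA by reweighting}\label{sec:ada}

We show that $H_t$ is close to $\mu_t$, whatever the analyst does. The first step bounds the influence of one priority.

\begin{lemma}[Influence of one key]\label{lem:stable}
If $\rho$ and $\rho'$ differ only in coordinate $i$, then for every $f:\{0,1\}^m\to[0,1]$,
\[
\E_{P_\rho}f\le e^{a/4}\,\E_{P_{\rho'}}f+2e^{-4L}.
\]
\end{lemma}

\begin{proof}
Given the outcomes so far, the counter of a key depends only on its own priority. So along any string $y$, the values of $N_t$ under $\rho$ and $\rho'$ agree unless key $i$ contributes to exactly one of them, in which case they differ by $1$. Call such a test \emph{sensitive}. This property is determined by the earlier outcomes. Under each of $\rho$ and $\rho'$, key $i$ contributes to at most $r$ positive tests. Hence every string has at most $2r$ positive sensitive tests.

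Draw $y\sim P_{\rho'}$, and write
\[
R=\frac{P_\rho(y)}{P_{\rho'}(y)}=\prod_{t}(1+X_t),
\]
where $1+X_t$ is the ratio of the two conditional probabilities of $y_t$. Let $\lambda=32L/a$ and $z=\lambda\eps=\sqrt{L/r}\le1/10$. Define $W_t=\lambda X_t-2z^2y_t$ for sensitive tests. For the other tests $X_t=0$, and we put $W_t=0$.

Condition on the outcomes before a sensitive test. Let $p$ and $q$ be the probabilities that it is positive under $\rho'$ and $\rho$, respectively. By the shift property of the noise,
\[
\E X_t=0,\qquad |X_t|\le e^{\eps}-1\le1.1\eps,\qquad \E|X_t|=2|q-p|\le2.2\eps p .
\]
Therefore $\E W_t=-2z^2p$, $|W_t|\le1.3z$ and $\E|W_t|\le2.4zp$. Since $e^w\le1+w+0.6w^2$ for $|w|\le1/2$,
\[
\E e^{W_t}\le1-2z^2p+0.6\,(1.3z)(2.4zp)\le1 .
\]
Applying this round by round gives $\E e^{\sum_tW_t}\le1$ without conditioning. Also
$R^\lambda\le e^{\lambda\sum_tX_t}\le e^{\sum_tW_t+4rz^2}$ and $rz^2=L$, so $\E R^\lambda\le e^{4L}$.

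Finally, considering the cases $R\le e^{a/4}$ and $R>e^{a/4}$ shows that
\[
Rf\le e^{a/4}f+e^{-(\lambda-1)a/4}R^\lambda .
\]
Take expectations. The left side gives $\E_{P_\rho}f$, and the last term gives at most $e^{a/4-8L+4L}\le2e^{-4L}$.
\end{proof}

\begin{lemma}[Concentration]\label{lem:conc}
Fix $t\le m$, and let $D$ be either $H_t-e^{a/3}\mu_t$ or $e^{-a/3}\mu_t-H_t$. Then $\Pr[D\ge\Delta]\le4ne^{-4L}$.
\end{lemma}

\begin{proof}
View $D$ as a function of $(y,\rho)$, and define the weight
\[
\phi(y,\rho)=\min\{1,\ e^{\eps(D-\Delta)}\}.
\]
With $y$ fixed, changing one priority changes $D$ by at most $1$, and so changes $\phi$ by a factor of at most $e^{\eps}\le e^{a/12}$.

Fix a key $i$ and let $g(y,x)=\ind{i\in V_t,\ x<\tau_t}$. For any $x$ and any $\rho,\rho'$ that differ only at $i$, apply Lemma~\ref{lem:stable} to $f(y)=g(y,x)\phi(y,\rho)$ and then use the last observation:
\[
\E_{y\sim P_\rho}\big[g(y,x)\phi(y,\rho)\big]\le
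e^{a/3}\,\E_{y\sim P_{\rho'}}\big[g(y,x)\phi(y,\rho')\big]+2e^{-4L}.
\]
Now let $\rho$ be random, obtain $\rho'$ by redrawing coordinate $i$, put $x=\rho_i$, and average. On the left, $g$ indicates that key $i$ is hit. On the right, $x$ is independent of $(y,\rho')$, so $g$ averages to $\tau_t\ind{i\in V_t}$. Putting $x=\rho_i'$ instead exchanges these two roles. Summing over $i$, we get
\[
\E[H_t\phi]\le e^{a/3}\E[\mu_t\phi]+2ne^{-4L}
\qquad\text{and}\qquad
\E[\mu_t\phi]\le e^{a/3}\E[H_t\phi]+2ne^{-4L}.
\]
For either choice of $D$, one of these gives $\E[D\phi]\le2ne^{-4L}$.

If $D\ge\Delta$, then $D\phi=D\ge1$. If $D<0$, then $|D|\le2n$ and $\phi\le e^{-4L}$. In between, $D\phi\ge0$. Thus $\ind{D\ge\Delta}\le D\phi+2ne^{-4L}$, and taking expectations finishes the proof.
\end{proof}

\begin{corollary}\label{cor:good}
With probability at least $1-\beta$, every $t\le m$ satisfies
\begin{equation}\label{eq:good}
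|Z_t|\le\Delta\qquad\text{and}\qquad e^{-a/3}\mu_t-\Delta\le H_t\le e^{a/3}\mu_t+\Delta .
\end{equation}
\end{corollary}

\begin{proof}
By a union bound, the failure probability is at most $n^3(1+8n)e^{-4L}\le9(\beta/4)^4<\beta$.
\end{proof}

\section{The Bottom-\texorpdfstring{$k$}{k} Sketch}\label{sec:bottomk}

\subsection{Sketch and estimator}

The sketch $S$ of a set $V$ lists the $\min\{k,|V|\}$ keys of $V$ with the lowest priorities, together with those priorities. An adversary submits any number of sets, each chosen after seeing the earlier answers. The estimator sees only their sketches. Both estimators of \cite{CSS25} are versions of the following procedure.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Procedure} $\texttt{Est}(a,T,\tau_0)$. The counters $C_i$ start at $0$ and persist across queries, and $\eps$ is given by \eqref{eq:params}. On a sketch $S$:
\begin{enumerate}
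\item If $|S|<k$, return $|S|$. Otherwise set $\tau\gets\tau_0$.
\item While $\tau<1$ and $|\{i\in S:\rho_i<\tau,\ C_i<r\}|+\Lap(1/\eps)<T$, set $\tau\gets(1+a/4)\tau$. Each test uses fresh noise.
\item Increment $C_i$ for every $i\in S$ with $\rho_i<\tau$, and return $T/\tau$.
\end{enumerate}
\end{minipage}}
\end{center}

\subsection{The basic estimator}

The stateless estimator \texttt{RobustEst} of \cite{CSS25} is $\texttt{Est}\big(\alpha,(1-\alpha)k,\frac{k}{2n}\big)$ with the counters removed, so that all keys always count.

\begin{theorem}[Main theorem of \cite{CSS25}]\label{thm:basic}
Let $\alpha\in(0,1/2]$, $\beta\in(0,1)$ and $L=\log(4n/\beta)$. Suppose that
\[
r\ge100L\qquad\text{and}\qquad k\ge10^5\,\alpha^{-2}\sqrt r\,L^{3/2}.
\]
For every adaptive adversary, the following holds with probability at least $1-\beta$. For every $j$ such that each key lies in at most $r$ of the first $j$ sketches, the first $j$ answers of \texttt{RobustEst} are within a factor $1\pm\alpha$ of the true cardinalities.
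\end{theorem}

Which keys lie in a sketch depends on $\rho$, so the participation condition is itself random. We do not assume that it always holds. The theorem covers every answer given before it first fails.

\subsection{Analysis}

We analyze \texttt{Est} and then remove the counters. For a query $V$, let $d$ be the number of deactivated keys in its sketch when it arrives. Call the query \emph{admissible} if $|V|<k$ or $e^{a}(T+d)\le k$.

\begin{proposition}\label{prop:main}
Suppose that $k\ge10^5a^{-2}\sqrt r\,L^{3/2}$, $T\ge k/4$ and $1/n\le\tau_0\le T/n$. With probability at least $1-\beta$, every query $V$ before the first inadmissible one receives from $\texttt{Est}(a,T,\tau_0)$ an answer between $(1-a-d/T)|V|$ and $(1+a)|V|$.
\end{proposition}

\begin{proof}
Fix the adversary's coins. Queries with $|V|<k$ are answered exactly and change no state, so we consider only queries with $|V|\ge k$. In particular we may assume $k\le n$. The bounds on $k$ and $T$ give $\Delta\le aT/120$.

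Define an analyst who simulates the adversary. For each query $V$, the analyst runs the loop of \texttt{Est}, using the test $(V,\tau)$ of Section~\ref{sec:tests} in place of the test on the sketch, and reports $T/\tau$. The sequence is cut off, or padded with empty sets, to have exactly $m$ tests. Run this process and \texttt{Est} with the same priorities and noise, and assume that \eqref{eq:good} holds.

Consider the tests, up to the $m$th, that precede the first inadmissible query. We show by induction that the two executions agree, and that each value of $\tau$ they reach satisfies
\begin{equation}\label{eq:inv}
\mu:=\tau|V|\le e^{3a/5}(T+d).
\end{equation}
This holds at the start of a query, because $\tau_0|V|\le T$. Given \eqref{eq:inv}, admissibility yields $\mu<k\le|V|$. Hence $\tau<1$ and the test takes place. By \eqref{eq:good},
\[
H\le e^{14a/15}(T+d)+\Delta\le e^{a}(T+d)\le k .
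\]
So every key that is hit lies in the sketch. The two executions therefore compute the same count $N$, obtain the same outcome and increment the same counters. Moreover $H-d\le N\le H$.

\emph{If the test is negative}, then $N<T+\Delta$, and \eqref{eq:good} gives
\[
e^{-a/3}\mu\le T+d+2\Delta\le e^{a/60}(T+d).
\]
The next value of $\mu$ is larger by a factor of at most $e^{a/4}$. It satisfies \eqref{eq:inv}, since $\frac13+\frac1{60}+\frac14=\frac35$.

\emph{If the test is positive}, then $N\ge T-\Delta$, and \eqref{eq:good} gives $e^{a/3}\mu\ge T-2\Delta\ge e^{-a/6}T$. The answer is $(T/\mu)|V|$, and together with \eqref{eq:inv} we get
\[
1-a-\frac dT\le\frac{e^{-a}}{1+d/T}\le\frac T\mu\le e^{a/2}\le1+a .
\]

It remains to check that the cutoff $m$ is not reached. Each positive test above has $N>0$, so it increments a counter that was below $r$. This can happen at most $nr$ times, so the tests above belong to at most $nr+1$ queries. Since $\tau_0\ge1/n$ and $\log(1+a/4)\ge a/5$, a query makes at most $1+5a^{-1}\log n\le6L/a$ tests. The total is at most $12nrL/a<nk^2\le m$.
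\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basic}]
Run \texttt{RobustEst} and $\texttt{Est}\big(\alpha,(1-\alpha)k,\frac{k}{2n}\big)$ with the same randomness. While the participation condition holds, each key of the current sketch lay in at most $r-1$ earlier sketches, and so is active. Thus $d=0$ and the two executions coincide. These queries are admissible, because $e^{\alpha}(1-\alpha)\le1$. Since $T\ge k/2$, Proposition~\ref{prop:main} applies and gives the theorem.
\end{proof}

\section{The estimator with tracking}\label{sec:tracking}

When the counters are kept, some keys may appear in many sketches, and the error grows with the number $d$ of deactivated keys in the current one. No further analysis is needed.

\begin{theorem}[Tracking guarantee]\label{thm:tracking}
Let $\alpha,\beta,L,r$ be as in Theorem~\ref{thm:basic}, and let $k\ge16\cdot10^5\alpha^{-2}\sqrt r\,L^{3/2}$. Each of the following holds with probability at least $1-\beta$, for all queries before the first one with $d>k/2$.
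\begin{enumerate}
\item[(i)] $\texttt{Est}\big(\frac\alpha4,\frac k3,\frac k{4n}\big)$ has relative error at most $\alpha$ on every query with $d\le\alpha k/4$.
\item[(ii)] $\texttt{Est}\big(\frac\alpha2,\frac k4,\frac k{4n}\big)$ has relative error at most $\alpha/2+4d/k$ on every query.
\end{enumerate}
\end{theorem}

\begin{proof}
Queries with $d\le k/2$ are admissible, because $e^{1/8}\cdot\frac56<1$ in case (i) and $e^{1/4}\cdot\frac34<1$ in case (ii). Proposition~\ref{prop:main} bounds the relative error by $a+d/T$.
\end{proof}

Part (i) is the guarantee that \cite{CSS25} states for tracking, with no bound needed on the number of queries. Part (ii) concerns their \texttt{TRobustEst} with its own threshold, noise and step size. For those constants our bound is $\alpha$ when $d\le\alpha k/8$ and $3\alpha/2$ when $d\le\alpha k/4$, which is why (i) uses slightly different ones. In both parts the loop starts at $k/(4n)$, whereas \cite{CSS25} starts it at $k/(2n)$. Some such correction is necessary: with $T=k/4$ and $\tau_0=k/(2n)$, the loop never returns more than $n/2$, even for $V=[n]$.

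\section*{Conclusion}

The per-key guarantee follows from a bound on one likelihood ratio, one weighted expectation and a loop invariant. Section~\ref{sec:ada} uses the form of the priorities only to identify the mean $\tau_t|V_t|$. Its proofs apply unchanged to any product distribution and any $\{0,1\}$-valued predicates, so they may be of use for other sketches with independent per-key randomness.

One open question concerns the dependence on $\alpha$. Gribelyuk et al.\ \cite{GLLMWYZ26} recently gave a mechanism that answers $t$ adaptive statistical queries from $\tilde O(\sqrt t/\alpha+1/\alpha^2)$ samples. We do not know whether some bottom-$k$ estimator achieves the corresponding size $\tilde O(\sqrt r/\alpha+1/\alpha^2)$.

\end{document}
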